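# A short proof of the oracle inequality for expander-based compressed sensing in Poisson noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raginsky, Jafarpour, Harmany, Marcia, Willett and Calderbank bounded the $\ell_1$ risk of penalized maximum likelihood when a nonnegative signal is observed through an expander in Poisson noise. We give a self-contained proof of about one page. The usual analysis of expander matrices needs a weighted collision estimate (RIP-1), a decomposition of the sorted error into blocks, and a cone inequality. We replace it by one inner product with a $\pm1$ vector. That vector is the labeling from the one-probe membership scheme of Buhrman, Miltersen, Radhakrishnan and Venkatesh, and a short induction constructs it. The proof also lowers the theorem's constants $4$ and $8$ to $8/3$.

## 1. The theorem

Consider a simple bipartite graph with left vertices $[n]$, right vertices $[m]$, and all left degrees equal to $d\ge1$. Write $N(S)$ for the set of neighbors of $S\subseteq[n]$. Let $1\le k\le n$ and $\epsilon\ge0$. The graph is a *$(2k,\epsilon)$-expander* if
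$$
|N(S)|\ge(1-\epsilon)\,d\,|S|\qquad\text{whenever } |S|\le 2k .
$$
Let $\Phi$ be its $m\times n$ adjacency matrix divided by $d$, so every column of $\Phi$ sums to $1$. For $u\in\mathbb R_+^n$, let $\sigma_k(u)$ be the sum of all but the $k$ largest entries of $u$.

For $\theta\in\mathbb R_+^n$, let $P_\theta$ be the law of $m$ independent Poisson variables with means $(\Phi\theta)_1,\dots,(\Phi\theta)_m$. We observe $y\sim P_{\theta^*}$, where $\theta^*\in\mathbb R^n_+$ and $\|\theta^*\|_1\le L$.

Let $\Theta$ be a nonempty, finite or countable set of vectors $\theta\in\mathbb R_+^n$ with $\|\theta\|_1\le L$. Let $\operatorname{pen}:\Theta\to\mathbb R_+$ satisfy Kraft's inequality
$$
\sum_{\theta\in\Theta}e^{-\operatorname{pen}(\theta)}\le1 .
$$
Define the penalized maximum likelihood estimator and the oracle value by
$$
\hat\theta\in\operatorname*{argmin}_{\theta\in\Theta}\big[-\log P_\theta(y)+2\operatorname{pen}(\theta)\big],
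\qquad
r=\min_{\theta\in\Theta}\big[\operatorname{KL}(P_{\theta^*}\|P_\theta)+2\operatorname{pen}(\theta)\big].
$$
Both minima are attained in $[0,\infty]$, because only finitely many candidates have penalty below any given bound. Ties may be broken by any rule.

**Theorem.** *If the graph is a $(2k,\epsilon)$-expander with $\epsilon<1/4$, then*
$$
\mathbb E\|\hat\theta-\theta^*\|_1\le\frac{2}{1-4\epsilon}\Big(\sigma_k(\theta^*)+\sqrt{Lr}\Big).
$$

The main theorem of Raginsky et al. [1, Theorem III.1] assumes $\epsilon=1/16$ and $\|\theta^*\|_1=L$, and gives the bound
$$
4\sigma_k(\theta^*)+8\sqrt{Lr}.
$$
At $\epsilon=1/16$ our factor is $8/3$. The theorem above therefore contains theirs, for the same matrices, candidates, penalties and estimator.

## 2. Previous proofs and what is new

The proof in [1] has a statistical part and a deterministic part.

**The statistical part** bounds the distance between $\Phi\hat\theta$ and $\Phi\theta^*$. It is the resolvability bound of Barron and Cover [2], in the form due to Li and Barron [3]; see also [4, 5]. Short proofs of this bound are known. Step 3 below gives one in full, and no novelty is claimed for it.

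**The deterministic part** bounds $\|u-v\|_1$ in terms of $\|\Phi(u-v)\|_1$ and $\sigma_k(u)$. In [1, Lemma II.4 and Proposition II.5] it follows Berinde, Gilbert, Indyk, Karloff and Strauss [6] and has four stages.

1. Establish RIP-1: $\|\Phi x\|_1\ge(1-2\epsilon)\|x\|_1$ for sparse $x$. This is quoted in [1]. Its proof orders the edges by the size of their coordinates and bounds a weighted count of collisions.
2. Sort the entries of $u-v$ by magnitude and cut them into blocks of size $k$.
3. Count the edges from each later block into the neighborhood of the first. Bound each entry by the average of the preceding block, and sum over blocks.
4. Combine the result with a cone inequality derived from $\|v\|_1\le\|u\|_1$.

The simplest earlier treatment I know is that of Foucart and Rauhut [7, Theorem 13.11]. It avoids stating RIP-1, but keeps the weighted collision estimate and the blocks. Petersen, Bah and Jung [8, Corollary 3.6] use constant column sums to remove the norm constraint for nonnegative vectors, and their proof invokes [7, Theorem 13.11].

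All these recovery bounds require $\epsilon<1/6$. Without rounding constants, the proof in [1] gives the risk bound
$$
\frac{2(1-2\epsilon)}{1-6\epsilon}\,\sigma_k(\theta^*)+\frac{4}{1-6\epsilon}\sqrt{Lr}.
$$

**What is new** is a proof of the deterministic part that needs none of the four stages. Expansion is used once, in a statement about sets. The error vector is never sorted or cut into blocks, and the test vector is chosen using only its signs on $k$ coordinates. The smaller constants and the range $\epsilon<1/4$ are by-products; I do not claim they are optimal.

The statement about sets, the Lemma below, is due up to constants to Buhrman, Miltersen, Radhakrishnan and Venkatesh [9]. They used it to store a set so that membership can be tested by reading one bit. Their construction alternately relabels the neighbors of misclassified vertices; see [10, Section 2] for an exposition. Our proof folds that procedure into an induction.

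Approximate dual certificates are a standard tool in compressed sensing [11], and dual witnesses built from matchings appear in the decoding of expander codes [12]. The observation made here is that the labeling of [9] is already a certificate for stable and robust sparse recovery. To my knowledge it has not been used in this way before.

## 3. Proof of the theorem

### Step 1. A test set

For $U\subseteq[m]$, let $p_i(U)=|N(\{i\})\cap U|/d$ be the fraction of the neighbors of $i$ that lie in $U$.

**Lemma.** *For every $S\subseteq[n]$ with $|S|\le k$ there is $U\subseteq[m]$ such that*
$$
p_i(U)\ge1-2\epsilon\quad\text{for } i\in S,\qquad p_i(U)\le2\epsilon\quad\text{for } i\notin S .
$$

*Proof.* Use induction on $|S|$. For $S=\emptyset$ take $U=\emptyset$. Otherwise let
$$
T=\{i\notin S:\ p_i(N(S))>2\epsilon\}.
$$
Then $|T|<|S|$. If not, $S$ together with $|S|$ elements of $T$ would be a set of $2|S|\le 2k$ vertices with fewer than
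$$
d|S|+(1-2\epsilon)d|S|=(1-\epsilon)\,d\cdot 2|S|
$$
neighbors, contradicting expansion.

Let $V$ be the set that the induction hypothesis gives for $T$, and put $U=N(S)\setminus V$.

- If $i\in S$, then $i\notin T$, so $p_i(U)=1-p_i(V)\ge1-2\epsilon$.
- If $i\in T$, then $p_i(U)\le1-p_i(V)\le2\epsilon$.
- For every other $i$, we have $p_i(U)\le p_i(N(S))\le2\epsilon$. $\qquad\square$

### Step 2. One inner product

Let $u,v\in\mathbb R_+^n$ and $x=u-v$. Let $K$ index the $k$ largest entries of $u$, and apply the Lemma to $S=\{i\in K:x_i>0\}$ to obtain $U$.

Let $s\in\{\pm1\}^n$ equal $+1$ exactly on $S$, and let $w\in\{\pm1\}^m$ equal $+1$ exactly on $U$. Since $(\Phi^{\mathsf T}w)_i=2p_i(U)-1$, the Lemma says that
$$
\|s-\Phi^{\mathsf T}w\|_\infty\le4\epsilon .
$$
We have $|x_i|=s_ix_i$ unless $i\notin K$ and $x_i>0$. In that case $|x_i|-s_ix_i=2x_i\le2u_i$, because $v_i\ge0$. Hence
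$$
\|x\|_1-2\sigma_k(u)\;\le\;\langle s,x\rangle\;\le\;\langle w,\Phi x\rangle+4\epsilon\|x\|_1\;\le\;\|\Phi x\|_1+4\epsilon\|x\|_1 ,
$$
that is,
$$
(1-4\epsilon)\|u-v\|_1\le2\sigma_k(u)+\|\Phi u-\Phi v\|_1. \tag{1}
$$

### Step 3. The likelihood

For $\theta\in\Theta$ put $g=\Phi\theta^*$, $h=\Phi\theta$ and $D(\theta)=\|\sqrt g-\sqrt h\|_2^2$, with square roots taken entrywise. The columns of $\Phi$ sum to $1$, so $\sqrt g$ and $\sqrt h$ have Euclidean norm at most $\sqrt L$. By Cauchy–Schwarz,
$$
\|g-h\|_1\le\|\sqrt g+\sqrt h\|_2\,\|\sqrt g-\sqrt h\|_2\le2\sqrt{L\,D(\theta)}. \tag{2}
$$
Summing the exponential series, with $0^0=1$, gives
$$
\mathbb E\sqrt{\frac{P_\theta(y)}{P_{\theta^*}(y)}}
=\prod_{j=1}^m e^{-(g_j+h_j)/2}\sum_{t\ge0}\frac{(\sqrt{g_jh_j})^{t}}{t!}
=e^{-D(\theta)/2}.
$$
By Kraft's inequality, the sum of nonnegative terms
$$
Z=\sum_{\theta\in\Theta}e^{D(\theta)/2-\operatorname{pen}(\theta)}\sqrt{\frac{P_\theta(y)}{P_{\theta^*}(y)}}
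$$
therefore satisfies $\mathbb EZ\le1$.

We may assume $r<\infty$. Let $\theta_0$ attain $r$, so that $P_{\theta_0}(y)>0$ almost surely. Keep only the term $\theta=\hat\theta$ of $Z$. Since $\hat\theta$ maximizes $e^{-\operatorname{pen}(\theta)}\sqrt{P_\theta(y)}$,
$$
Z\ge e^{D(\hat\theta)/2-\operatorname{pen}(\theta_0)}\sqrt{\frac{P_{\theta_0}(y)}{P_{\theta^*}(y)}} .
$$
Take logarithms, use $\log Z\le Z-1$, and take expectations:
$$
\mathbb E D(\hat\theta)\le\operatorname{KL}(P_{\theta^*}\|P_{\theta_0})+2\operatorname{pen}(\theta_0)+2(\mathbb EZ-1)\le r. \tag{3}
$$

Finally, apply (1) with $u=\theta^*$ and $v=\hat\theta$, followed by (2), Jensen's inequality and (3):
$$
(1-4\epsilon)\,\mathbb E\|\hat\theta-\theta^*\|_1
\le2\sigma_k(\theta^*)+2\,\mathbb E\sqrt{L\,D(\hat\theta)}
\le2\sigma_k(\theta^*)+2\sqrt{Lr}. \qquad\blacksquare
$$

## 4. Two further consequences

Neither is needed for the theorem.

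**Signed vectors.** The simplification is not confined to nonnegative signals. Let $\epsilon<1/4$, $x\in\mathbb R^n$ and $|K|\le k$. Apply the Lemma to $K_+=\{i\in K:x_i\ge0\}$ and to $K_-=K\setminus K_+$, obtaining $U_+$ and $U_-$. Put $w=\mathbf 1_{U_+}-\mathbf 1_{U_-}$, so that $\|w\|_\infty\le1$.

The entry $(\Phi^{\mathsf T}w)_i=p_i(U_+)-p_i(U_-)$ is at least $1-4\epsilon$ on $K_+$ and at most $-(1-4\epsilon)$ on $K_-$. Off $K$ its absolute value is at most $2\epsilon$. Writing $x_K$ for the restriction of $x$ to $K$, we get
$$
\|\Phi x\|_1\ge\langle\Phi^{\mathsf T}w,x\rangle\ge(1-4\epsilon)\|x_K\|_1-2\epsilon\|x_{K^c}\|_1 .
$$
For real vectors, this is the robust null space inequality of [7, Theorem 13.11], with the same constants.

**The $\ell_1$ form of the oracle inequality.** Suppose every entry of $\Phi\theta$ is at least $c>0$ for every $\theta\in\Theta$. With $g$ and $h$ as in Step 3, the inequality $\log t\le t-1$ gives
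$$
\operatorname{KL}(P_{\theta^*}\|P_\theta)=\sum_j\Big(g_j\log\frac{g_j}{h_j}-g_j+h_j\Big)\le\sum_j\frac{(g_j-h_j)^2}{h_j}\le\frac{\|g-h\|_1^2}{c}\le\frac{\|\theta^*-\theta\|_1^2}{c}.
$$
Substituting this into $r$, as in [1], yields [1, Theorem III.3], again with $8/3$ in place of both $4$ and $8$.

## References

[1] M. Raginsky, S. Jafarpour, Z. T. Harmany, R. F. Marcia, R. M. Willett and R. Calderbank, Performance bounds for expander-based compressed sensing in Poisson noise, *IEEE Trans. Signal Process.* 59 (2011). arXiv:1007.2377.

[2] A. R. Barron and T. M. Cover, Minimum complexity density estimation, *IEEE Trans. Inform. Theory* 37 (1991), 1034–1054.

[3] J. Q. Li and A. R. Barron, Mixture density estimation, *Advances in Neural Information Processing Systems* 12 (2000).

[4] E. D. Kolaczyk and R. D. Nowak, Multiscale likelihood analysis and complexity penalized estimation, *Ann. Statist.* 32 (2004). arXiv:math/0406424.

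[5] T. Zhang, From $\epsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation, *Ann. Statist.* 34 (2006). arXiv:math/0702653.

[6] R. Berinde, A. C. Gilbert, P. Indyk, H. Karloff and M. J. Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, *Proc. 46th Allerton Conference* (2008). arXiv:0804.4666.

[7] S. Foucart and H. Rauhut, *A Mathematical Introduction to Compressive Sensing*, Birkhäuser, 2013.

[8] H. B. Petersen, B. Bah and P. Jung, Efficient tuning-free $\ell_1$-regression of nonnegative compressible signals. arXiv:2003.13092.

[9] H. Buhrman, P. B. Miltersen, J. Radhakrishnan and S. Venkatesh, Are bitvectors optimal?, *SIAM J. Comput.* 31 (2002), 1723–1744.

[10] A. Romashchenko, Pseudo-random graphs and bit probe schemes with one-sided error. arXiv:1102.5538.

[11] E. J. Candès and Y. Plan, A probabilistic and RIPless theory of compressed sensing, *IEEE Trans. Inform. Theory* 57 (2011), 7235–7254.

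[12] J. Feldman, T. Malkin, R. A. Servedio, C. Stein and M. J. Wainwright, LP decoding corrects a constant fraction of errors, *IEEE Trans. Inform. Theory* 53 (2007), 82–89.
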